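\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mdframed}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\myparagraph}[1]{\vspace{10pt}\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{{\sf OPT}}
\newcommand{\Sell}{{\sf Sell}}
\newcommand{\rd}[1]{\langle #1\rangle}

\begin{document}
\begin{titlepage}
\title{Optimal Welfare for Automated Market Makers\\ and the Exponential Value of Sequencing Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
A recent line of work removes Miner Extractable Value (MEV) from automated market makers (AMMs) by combining mechanism design with guarantees from the consensus layer. The resulting mechanisms are incentive compatible even against players who post fake orders. It has remained open how much of the gains from trade such a mechanism can leave to the traders, and how the answer depends on the consensus layer.

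We determine the optimal approximation ratio for the traders' welfare under the main consensus guarantees considered in this literature. First, censorship resilience alone gives a ratio of $2^{\Theta(n)}$ for batches of $n$ orders. The lower bound holds for randomized mechanisms, and it persists with an encrypted mempool and a known prior. Second, weak fair-sequencing gives a ratio of $\Theta(d)$, where $d\le n$ is the number of distinct limit prices. If the orders arrive in random order, it gives $\Theta(\log n)$, which could not be improved even if every trader had a verified identity. Both guarantees come from one prior-free mechanism, which leaves its fees in the pool. A variant that keeps the pool's potential exactly constant loses only a factor logarithmic in the precision of the limit prices.

Thus, measured by what traders receive in the worst case, sequencing fairness is exponentially more valuable than censorship resilience and encryption together.
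\end{abstract}
\end{titlepage}

\tableofcontents
\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

An automated market maker (AMM) is a smart contract that holds reserves of two assets $X$ and $Y$ and trades with anyone, subject to a potential function such as the product of the reserves. A trader's price depends on the trades executed before it. A block producer who chooses the contents and sequence of a block can therefore profit at the traders' expense. This profit is known as Miner Extractable Value (MEV)~\cite{flashboys}, and no sequencing rule eliminates it from an AMM that executes orders one at a time~\cite{FP}.

Chan, Wu, and Shi~\cite{CWS} showed that an AMM which processes the whole block as a batch can do better. Their mechanism never offers a risk-free profit. If the consensus layer also sequences orders by arrival time, the mechanism is incentive compatible: nobody gains by lying, waiting, or posting fake orders. Later work has studied which qualitative efficiency axioms are compatible with this guarantee~\cite{LSZ,Otter,Tight,Clinch}.

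These axioms do not say how well the traders fare. Consider a constant-product pool with one unit of each asset, and three orders of a large size $M$. One sells $X$ and one sells $Y$, and each is willing to give up only a $1/M$ fraction of the market value. A third order arrives last, sells $Y$, and is willing to give up half. The mechanism of~\cite{CWS} matches the first two orders and sends the third to the pool. The traders gain at most $3$ in total, although they could have gained $M/2$. An auction would select the right order, but its payments can consume all of the gain.

\subsection{Our Results and Contributions}

Chan, Wu, and Shi asked in general how consensus guarantees help the designer of a mechanism. They left open how to optimize welfare under incentive compatibility, and what can be achieved with an encrypted mempool. We study these problems through two questions:
\begin{itemize}
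\item What fraction of the optimal welfare can an incentive-compatible AMM guarantee to its traders?
\item Which consensus guarantee improves this fraction: censorship resilience, encryption, or sequencing fairness?
\end{itemize}
Welfare is the sum of the traders' utilities. The benchmark is the best feasible outcome in which no order trades at a rate better than the initial market rate. Table~\ref{tab:results} gives the answers. They hold for the constant-product pool and for every pool satisfying a mild curvature condition.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Setting & Optimal ratio & Theorems\\
\midrule
Plain model & $\infty$ & \ref{thm:plain}\\
Censorship resilience, with or without encryption & $2^{\Theta(n)}$ & \ref{thm:exp}, \ref{thm:lottery}\\
Weak fair-sequencing, with or without encryption & $\Theta(d)$ & \ref{thm:main}, \ref{thm:linear}\\
\quad with random arrival order & $\Theta(\log n)$ & \ref{thm:main}, \ref{thm:log}\\
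Verified identities (one order per trader) & $\Theta(\log n)$ & \ref{thm:main}, \ref{thm:log}\\
\bottomrule
\end{tabular}
\caption{The optimal approximation ratio for batches with $n$ orders or $d$ distinct limit prices. In terms of $n$, the third row lies between $\Omega(n/\log^2 n)$ and $O(n)$.}
\label{tab:results}
\end{table}

\myparagraph{Without sequencing fairness, traders keep almost nothing.}
Suppose that a Poisson number of traders, with mean $n$, want to sell the same asset and agree on its value. We prove that every incentive-compatible mechanism leaves them an $e^{-\Omega(n)}$ fraction of the optimal welfare. The mechanism may be randomized and tailored to the prior. Orders may be hidden and uncensorable, and incentive compatibility need only hold on average over the other traders' orders. The collapse does not depend on exact ties: for uniformly distributed limit prices, the fraction is $O(\log n/n)$. On both priors, sequencing fairness yields a constant fraction.

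\myparagraph{An optimal mechanism with sequencing fairness.}
We design a mechanism that rounds limit prices down to a randomly shifted ladder. Higher rungs have priority, and orders on the same rung are served by arrival time. It is incentive compatible for every outcome of its coins. Its ratio is $O(d)$ for every arrival order and $O(\log n)$ for a random one, and we prove both bounds optimal. So for worst-case welfare, random arrival times are as useful as verified identities.

\myparagraph{Exact settlement.}
Our main mechanism leaves its fees in the pool, and we count them as lost. The model of~\cite{CWS} instead requires the potential to stay exactly constant. All our lower bounds hold in that model. Appendix~\ref{sec:exact} gives a mechanism for it that spends the fees on the pool's own slippage. The mechanism has the same ratios when all orders sell the same asset. In general it loses a factor $O(\log H)$, where $1/H$ is the smallest relative gap between a limit price and the market rate.

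\subsection{Comparison with Related Work}

\myparagraph{Comparison with the closest work.}
Zhang et al.~\cite{Tight} gave the first separation between censorship resilience and fair sequencing. Under the former, no deterministic, anonymous, exactly settling AMM is both incentive compatible and weakly locally efficient. That theorem does not say whether the loss is large, or whether randomization, encryption, or fees would avoid it. For the traders' welfare, we show that the loss is exponential and that none of these helps enough.

Shi et al.~\cite{Otter} maximize social welfare under censorship resilience by diverting a surplus away from the traders in the batch. Our lower bound shows that any such mechanism must sometimes divert nearly all the gains it creates. They also rule out incentive compatibility when the producer can censor and blocks are finite; our first row is a simple relative of that result. Li, Shi, and Zhang~\cite{LSZ} and Zhang et al.~\cite{Clinch} study local efficiency, uniform pricing, and Pareto optimality. Peng~\cite{Peng} approximates trading volume under a weaker incentive notion and lists gains from trade as an open direction.

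\myparagraph{Sybil-proof mechanisms.}
Mazorra and Della Penna~\cite{MD} showed that Sybil-proof sharing of a fixed reward loses an exponential factor. This is the idea behind our second row, and the lottery of Appendix~\ref{sec:lottery} adapts theirs. Pan et al.~\cite{Pan} characterized the second-price auction by Sybil-proofness, and showed that Bayesian Sybil-proofness admits mechanisms that are better for the bidders. Our lower bounds limit that improvement when the number of bidders is uncertain, as in Myerson's Poisson games~\cite{Mye98}.

\myparagraph{Money burning and cost sharing.}
Without fake bids, Hartline and Roughgarden~\cite{HR} established a logarithmic gap between consumer surplus and optimal welfare; see~\cite{Ezra} for general environments. Theorem~\ref{thm:log} adapts their lower bound. Goldner, Mohan, and Tsilivis~\cite{GMT} use random arrival to implement lotteries in that setting. Moulin~\cite{Moulin} analyzed the surplus of incremental cost sharing, which serves agents in sequence along a convex cost curve. Our mechanism uses that rule, Myerson's payment formula~\cite{Mye81}, and randomly shifted rounding~\cite{GH}. The new difficulty is to obtain optimal guarantees when quantities are private and fake orders can appear on both sides of the market.

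\subsection{Scope and Open Questions}

We study one two-asset pool and one batch, with orders that specify the amount to sell, as in~\cite{Otter,Tight}. Our benchmark excludes trades that require giving one side a better rate than the market's. Our mechanisms target welfare and do not satisfy weak local efficiency.

As in~\cite{CWS}, a strategic player may post orders of any size. The lower bounds that use fake orders have the player post twice its true amount, although it never sells more than that true amount. They do not cover the model of~\cite{Clinch}, where escrow rules out such reports.

Two gaps remain. We do not know whether exact settlement requires the factor $\log H$. We also determine the third row of Table~\ref{tab:results} exactly in terms of $d$, but only up to a factor $\log^2 n$ in terms of $n$.

\section{Definitions}

\subsection{Swap Mechanism for AMMs}

The pool has reserves $(x_0,y_0)$ and an increasing, concave, differentiable potential $\Phi$. We choose units so that the initial market rate is $1$ and $y_0=1$. Write $a^+=\max\{a,0\}$.

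\myparagraph{Slippage.}
If the pool takes in $s\ge0$ units of $X$ at constant potential, it releases $s-c_X(s)$ units of $Y$. We call $c_X$ the \emph{slippage}, and define $c_Y$ symmetrically. We assume that the pool is \emph{regular}: there is a $\beta\ge1$ such that each $c\in\{c_X,c_Y\}$ satisfies the following.
\begin{itemize}
\item The derivative $c'$ is strictly increasing and $\beta$-Lipschitz on $[0,\infty)$, with $c'(0)=0$.
\item For all $s\ge0$ and $t\in[0,1]$, we have $ts-c(s)\le\beta t^2$.
\end{itemize}
The second condition holds for some $\beta$ whenever $c''$ is continuous and positive at $0$. For the constant product, $c(s)=s^2/(1+s)$ and $\beta=2$. Asymptotic notation hides dependence on $\beta$ only. Since reserves are finite, $c'$ increases to $1$. We write $S$ for the inverse of $c'_X$, with $S(1)=\infty$.

\myparagraph{Order.}
An order specifies a type $\Sell(X)$ or $\Sell(Y)$, an amount $v>0$, a \emph{margin} $\theta\in(0,1]$, and an arrival time $\alpha$. It offers up to $v$ units of one asset and asks for at least $1-\theta$ units of the other per unit sold. Orders with non-positive margin are discarded. We call the two types $X$-orders and $Y$-orders. A \emph{batch} is a finite collection of orders, and it is \emph{one-sided} if they all have the same type.

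\myparagraph{Swap mechanism.}
A possibly randomized mechanism maps a batch to a \emph{fill} $z_i\in[0,v_i]$ and a \emph{fee} $p_i\le\theta_iz_i$ for each order $i$. The order sells $z_i$ units and receives $z_i-p_i$ units. The fee is thus the whole shortfall relative to the market rate, including slippage. Mechanisms are assumed measurable.

Let $(\Delta_X,\Delta_Y)$ be the resulting change in the reserves, so that $\Delta_X+\Delta_Y=\sum_ip_i$. Every outcome must be \emph{feasible}, meaning that the potential does not decrease. In particular,
\begin{equation}\label{eq:feasible}
\Delta_X\ge0\quad\Longrightarrow\quad \sum_ip_i\ge c_X(\Delta_X),
\end{equation}
and likewise for $Y$. A mechanism \emph{settles exactly} if the potential never changes. If all fees are non-negative, no set of orders gains in one asset without losing in the other. This is \emph{arbitrage resilience}~\cite{CWS}.

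\subsection{Consensus Models}

A strategic player is a user, the block producer, or the two acting together. It may post any finite number of orders of any type, amount, and margin.
\begin{itemize}
\item In the \emph{plain model}, it may also censor orders and choose the arrival times of all orders.
\item In the \emph{censorship-resilient model}, it may choose arrival times but may not censor.
\item In the \emph{weak fair-sequencing model}~\cite{CWS,Kelkar}, it may not censor or alter other orders. Its own orders must have arrival times no earlier than its true arrival time. True arrival times are distinct; other ties are broken by a fixed rule.
\end{itemize}
For comparison, with \emph{verified identities} each player can post at most one order, under its own name.

\subsection{Incentive Compatibility}

Suppose that a player who truly wants to sell $v$ units of $X$ with margin $\theta$ has net gains $(\delta x,\delta y)$. Its utility is
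\begin{equation}\label{eq:util}
\delta x+\delta y+\theta\min\{-\delta x,v\}.
\end{equation}
This equals $\delta y+(1-\theta)\delta x$ if the player sells at most $v$ units. Any further units are valued at the market rate. Sellers of $Y$ are symmetric. The honest strategy posts the true order, which yields $\theta z-p\ge0$. We also allow $v=0$. Such a player is an arbitrager, and its honest strategy posts nothing.

\begin{definition}[Incentive compatibility]
A mechanism is \emph{incentive compatible} (IC) in a model if, for every player and every batch of other orders, the honest strategy maximizes the player's expected utility.
\end{definition}

With an \emph{encrypted mempool}, a player must act without seeing the other orders. As in the MPC-assisted model of~\cite{SCW}, we then ask for less.

\begin{definition}[Bayesian incentive compatibility]
A mechanism is \emph{Bayesian IC} for a prior if, for every player, the honest strategy maximizes expected utility when the other orders are drawn from the prior and hidden from the player.
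\end{definition}

An IC mechanism is Bayesian IC for every prior. Under either notion, an honest order's expected fee is non-negative, since otherwise an arbitrager with the same arrival time would profit by posting it.

\begin{remark}
The utility in~\cite{Tight} is $-\infty$ if the player oversells or trades in the wrong direction, and agrees with~\eqref{eq:util} otherwise. Our mechanisms are therefore IC in that sense too. Theorems~\ref{thm:plain} and~\ref{thm:exp} hold under either utility. Theorems~\ref{thm:linear} and~\ref{thm:log} additionally use the non-negativity of expected fees.
\end{remark}

\subsection{Welfare}

The \emph{welfare} of an outcome is $W=\sum_i(\theta_iz_i-p_i)$. Let $\OPT$ be the largest welfare of a feasible outcome with non-negative fees. Feasible outcomes form a convex set, so no IC mechanism exceeds $\OPT$ in expectation. For a one-sided batch, $\OPT$ is the unconstrained optimum.

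A mechanism has \emph{ratio} $R$ on a class of batches if $\E[W]\ge\OPT/R$ on each of them. Under \emph{random arrival}, the orders are arbitrary but are assigned to the arrival times by a uniformly random permutation, which is included in the expectation. Throughout, $n$ is the number of orders and $d$ is the number of distinct margins.

\section{Our Swap Mechanism}

\subsection{Construction}

Gains from trade come from the pool and from orders on the opposite side. The mechanism picks one side and one of these two sources at random. It is described in Figure~\ref{fig:mech} and uses the following subroutine.

\myparagraph{The queue rule.}
Let $\Psi$ be a convex fee schedule with $\Psi(0)=\Psi'(0)=0$, where $\Psi'$ is the right derivative. Put $b(t)=\sup\{s:\Psi'(s)\le t\}$. Start at position $w=0$ and take the orders by arrival time. An order $(v,\theta)$ at position $w$ receives
\[
z=\min\{v,(b(\theta)-w)^+\},\qquad p=\Psi(w+z)-\Psi(w),
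\]
and the position advances to $w+z$. This fill maximizes $\theta z-p$ over $z\in[0,v]$, and the order's utility is
\begin{equation}\label{eq:queue}
\int_0^\theta\min\{v,(b(t)-w)^+\}\,dt .
\end{equation}

\begin{figure}[t]
\begin{mdframed}
\begin{center}{\bf The ladder mechanism}\end{center}
\noindent\textbf{Input:} A pool state and a batch of orders.

\medskip\noindent\textbf{Mechanism:}
\begin{enumerate}
\item Choose the \emph{active} side uniformly. We describe the case where it is $X$; the other case is symmetric. Let $M$ be the total amount of the $Y$-orders. Run step 2 or step 3, each with probability $1/2$.
\item \emph{Pool step.} Serve the $X$-orders by the queue rule with $\Psi=c_X$. Ignore the $Y$-orders.
\item \emph{Crossing step.}
\begin{enumerate}
\item Draw $\xi$ uniformly from $[0,1)$. The \emph{rungs} are the numbers $8^{k+\xi}$ for $k\in\mathbb Z$. Let $\rd t$ be the largest rung that is at most $t$.
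\item Sort the $X$-orders by decreasing $\rd{\theta_i}$, breaking ties by arrival time. Fill them in this order, up to a total of $M$.
\item Let $z_i(t)$ be the fill that order $i$ would get if its margin were $t$, so $z_i=z_i(\theta_i)$. Charge $p_i=\int_0^{\theta_i}(z_i-z_i(t))\,dt$. These fees stay in the pool.
\item Fill the $Y$-orders by arrival time and without fees, up to the \emph{matched volume} $\sum_iz_i$ of the $X$-orders.
\end{enumerate}
\end{enumerate}
\end{mdframed}
\caption{Our swap mechanism}
\label{fig:mech}
\end{figure}

\begin{theorem}[Main mechanism]\label{thm:main}
The mechanism in Figure~\ref{fig:mech} is feasible and arbitrage resilient. In the weak fair-sequencing model, it is IC for every outcome of its coins. It has ratio $O(d)$ for every arrival order, and ratio $O(\log 2n)$ under random arrival.
\end{theorem}

With verified identities, the mechanism can replace the arrival order by a random permutation of the identities. This gives the upper bound in the last row of Table~\ref{tab:results}.

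\subsection{Proof of Incentive Compatibility}

Since $z_i(t)$ is nondecreasing in $t$, both steps satisfy $0\le p_i\le\theta_iz_i$. This gives arbitrage resilience. The pool step settles exactly. The crossing step has $\Delta_X=0$ and $\Delta_Y\ge0$, so it is feasible.

Fix the coins, with $X$ active. Consider a player with true amount $v$, margin $\theta$, and arrival time $\alpha$. In a deviation, let $z$ and $p\ge0$ be the total fill and fee of its $X$-orders, and let $f$ be the total fill of its $Y$-orders. We first handle a player who truly sells $Y$.

\begin{lemma}[Passive side]\label{lem:passive}
Suppose that $Y$-orders are filled by arrival time, without fees, up to a matched volume. Suppose that some number $B$, determined by the honest $X$-orders, has two properties. Under honest play the matched volume is $\min\{M,B\}$, and under any deviation it is at most $B+z$. Then a seller of $Y$ cannot gain by deviating.
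\end{lemma}
\begin{proof}
Let $V$ be the amount of the honest $Y$-orders that arrive before $\alpha$. Honest play yields $\theta\min\{v,(B-V)^+\}$. In a deviation, these orders still precede all of the player's orders, so $f\le(B-V)^++z$. The player's net sale of $Y$ is $f-(z-p)\le(B-V)^++p$. Its utility is therefore at most $-p+\theta\min\{v,(B-V)^+\}+\theta p$, and $\theta\le1$.
\end{proof}

The lemma applies to the pool step with $B=0$. It applies to the crossing step with $B$ equal to the total amount of the honest $X$-orders.

\begin{lemma}[Active side]\label{lem:active}
A seller of $X$ cannot gain by deviating in either step.
\end{lemma}
\begin{proof}
Let $q=z-f$ be the player's net sale. Its utility is $\theta\min\{q,v\}-p$.

\emph{Pool step.} Here $q=z$. Let $w$ be the position after the honest orders that arrive before $\alpha$. The player's fills occupy disjoint intervals beyond $w$, so convexity gives $p\ge c_X(w+q)-c_X(w)$. The honest fill maximizes utility against this schedule.

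\emph{Crossing step.} Let $M$ be the amount of the honest $Y$-orders. Let $A(t)$ be the amount of the honest $X$-orders that precede an order with margin $t$ and arrival time $\alpha$, and put $R(t)=(M-A(t))^+$. Honest play yields $\int_0^\theta\min\{v,R(t)\}\,dt$.

For each $X$-order $k$ of the deviation, put $\tilde z_k(t)=z_k(\min\{t,\theta_k\})$. We claim that for every $t>0$,
\begin{equation}\label{eq:claim}
\sum_k\tilde z_k(t)\le R(t)+f .
\end{equation}
Suppose first that every $Y$-order is completely filled, so the total amount of $Y$-orders is $M+f$. Lower the margin of every order $k$ to $\min\{t,\theta_k\}$ simultaneously. Compared with lowering only order $k$, this can only remove orders from in front of $k$. Hence $k$ receives at least $\tilde z_k(t)$. All of the lowered orders come after an honest amount $A(t)$, so together they receive at most $(M+f-A(t))^+\le R(t)+f$.

Otherwise, every $X$-order is completely filled. Let $V\ge A(t)$ be the amount of the honest $X$-orders. The matched volume $V+z$ is at most $M+f$, so $\sum_k\tilde z_k(t)\le z\le R(t)+f$. This proves~\eqref{eq:claim}.

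Now $p=\int_0^\infty\big(z-\sum_k\tilde z_k(t)\big)\,dt$. The integrand is non-negative, and by~\eqref{eq:claim} it is at least $q-R(t)$. The deviation therefore yields at most
\[
\int_0^\theta\Big(\min\{q,v\}-(q-R(t))^+\Big)\,dt\le\int_0^\theta\min\{v,R(t)\}\,dt.\qedhere
\]
\end{proof}

\section{Proof of the Welfare Guarantee}\label{sec:welfare}

\subsection{Useful Facts}

We first split the benchmark into the four parts that the mechanism targets. Let $M_Y$ be the total amount of the $Y$-orders. Maximizing over fills $0\le z_i\le v_i$ of the $X$-orders, define
\[
\Pi_X=\max\Big\{\sum_i\theta_iz_i-c_X\Big(\sum_iz_i\Big)\Big\},\qquad
K_X=\max\Big\{\sum_i\theta_iz_i:\sum_iz_i\le M_Y\Big\}.
\]
Define $\Pi_Y$ and $K_Y$ symmetrically.

\begin{fact}\label{fact:split}
$\OPT\le\Pi_X+\Pi_Y+K_X+K_Y$.
\end{fact}
\begin{proof}
Take a feasible outcome with non-negative fees. The $Y$-orders receive at most $M_Y$ units of $X$, so the total fill of the $X$-orders is at most $M_Y+\Delta_X^+$. Split every fill in the same proportion into two parts, with totals at most $M_Y$ and $\Delta_X^+$. This shows that the $X$-orders satisfy $\sum_i\theta_iz_i\le K_X+\Pi_X+c_X(\Delta_X^+)$. The $Y$-orders are symmetric.

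It remains to check that the total fee is at least $c_X(\Delta_X^+)+c_Y(\Delta_Y^+)$. If both changes are positive, the total fee is $\Delta_X+\Delta_Y$, and $c(s)\le s$. If exactly one is positive, use~\eqref{eq:feasible}. If neither is, the bound is $0$.
\end{proof}

From now on, consider only the $X$-orders. Let $Q(t)$ be the total amount of those with margin at least $t$, and let $V_i(t)$ be the part of this amount that arrives before order $i$. Set
\[
\rho=d\ \text{ for a fixed arrival order},\qquad \rho=\log_2(2n)\ \text{ under random arrival}.
\]

\begin{fact}\label{fact:position}
Under the queue rule, for every $a\ge0$, the position never exceeds $a$ plus the total amount of the orders processed so far that have $b(\theta_j)>a$.
\end{fact}
\begin{proof}
An order with $b(\theta_j)\le a$ either does not trade or ends at a position at most $a$. Any other order advances the position by at most its amount.
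\end{proof}

The next lemma is the core of the analysis. Suppose that a supply $m$ is offered by arrival time to the orders with margin at least $t$. For many values of $t$, a constant fraction of it goes to orders whose margin exceeds $t$ by a noticeable gap.

\begin{lemma}\label{lem:gap}
Let $\sigma,m>0$ satisfy $Q(\sigma)\ge m$. Put $h=\sigma/(8\rho)$ and
\[
N_m(t)=\sum_{i:\,\theta_i\ge t+h}\min\{v_i,(m-V_i(t))^+\}.
\]
Then $\int_{\sigma/4}^{\sigma/2}\E[N_m(t)]\,dt\ge m\sigma/256$.
\end{lemma}
\begin{proof}
We show that $\E[N_m(t)]\ge m/32$ outside a set of measure at most $\sigma/8$. Note that $t+h\le\sigma$ throughout the range of integration.

\emph{Fixed arrival order.} The set of $t$ for which some margin lies in $[t,t+h)$ has measure at most $dh=\sigma/8$. For every other $t$, the sum runs over all orders with margin at least $t$. Hence $N_m(t)=\min\{m,Q(t)\}=m$.

\emph{Random arrival.} Let $\hat v_i=\min\{v_i,m\}$ and $\hat Q(t)=\sum_{\theta_i\ge t}\hat v_i$. On $(0,\sigma]$, the function $\hat Q$ is nonincreasing and takes values in $[m,nm]$. By telescoping,
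\[
\int_{\sigma/4}^{\sigma/2}\big(\log_2\hat Q(t)-\log_2\hat Q(t+h)\big)\,dt\le h\log_2n\le\sigma/8 .
\]
So $\hat Q(t+h)\ge\hat Q(t)/2$ outside a set of measure at most $\sigma/8$. Fix such a $t$, and generate the arrival order from independent uniform keys in $[0,1]$.

With probability $m/(4\hat Q(t))$, the key of order $i$ is at most $m/(4\hat Q(t))$. Given this event, the sum of $\hat v_j$ over earlier orders with margin at least $t$ has expectation at most $m/4$. It is therefore at most $m/2$ with probability at least $1/2$. In that case none of those amounts was truncated, so $V_i(t)\le m/2$, and the term of order $i$ is at least $\hat v_i/2$. Summing over the orders with $\theta_i\ge t+h$ gives
\[
\E[N_m(t)]\ge\frac{m\,\hat Q(t+h)}{16\,\hat Q(t)}\ge\frac m{32}.\qedhere
\]
\end{proof}

\subsection{Proof}

\begin{lemma}[Pool step]\label{lem:pool}
The pool step with $X$ active satisfies $\Pi_X\le O(\rho)\cdot\E[W]$.
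\end{lemma}
\begin{proof}
We may assume that there is an $X$-order. Let $\sigma>0$ be the largest $t\in[0,1]$ with $Q(t)\ge t$. The orders with margin above $\sigma$ have total amount at most $\sigma$. In this step $b=S$, and the Lipschitz condition gives
\begin{equation}\label{eq:lip}
S(t')-S(t)\ge(t'-t)/\beta\qquad\text{for }0\le t<t'\le1 .
\end{equation}

Take $h=\sigma/(8\rho)$ and $m=h/\beta\le Q(\sigma)$. By Fact~\ref{fact:position}, order $i$ starts at a position $w_i\le S(t)+V_i(t)$. So $S(t+h)-w_i\ge m-V_i(t)$ for $t\in[\sigma/4,\sigma/2]$. Sum~\eqref{eq:queue} over the orders, keeping only the integration range $[\sigma/4+h,\sigma/2+h]$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:poolgain}
\E[W]\ge\int_{\sigma/4}^{\sigma/2}\E[N_m(t)]\,dt\ge\frac{\sigma^2}{2048\,\beta\rho}.
\end{equation}

Next let $t=\min\{1,(1+\beta)\sigma\}$. If $t<1$, then Fact~\ref{fact:position} and~\eqref{eq:lip} bound the final position by $S(\sigma)+\sigma\le S(t)$. So every order with margin above $t$ is completely filled, at marginal fees at most $t$. Hence $W\ge\sum_iv_i(\theta_i-t)^+$, which also holds trivially if $t=1$. By regularity,
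\[
\Pi_X\le\sum_iv_i(\theta_i-t)^++\sup_{s\ge0}\,(ts-c_X(s))\le W+\beta(1+\beta)^2\sigma^2 .
\]
Taking expectations and using~\eqref{eq:poolgain} proves the lemma.
\end{proof}

For the crossing step, assume $M=M_Y>0$, since otherwise $K_X=0$. Now let $\sigma$ be the largest margin with $Q(\sigma)\ge M/2$, or $\sigma=0$ if there is none. The orders with margin above $\sigma$ have total amount less than $M/2$. Separating the small margins from the large ones gives
\begin{equation}\label{eq:K}
K_X\le16\,\sigma M+\sum_{i:\,\theta_i>16\sigma}\theta_iv_i .
\end{equation}

\begin{lemma}[Crossing step]\label{lem:cross}
The crossing step with $X$ active satisfies $K_X\le O(\rho)\cdot\E[W]$.
\end{lemma}
\begin{proof}
Order $i$ has utility $\int_0^{\theta_i}z_i(t)\,dt$. Suppose $\theta_i>16\sigma$ and $t>8\sigma$. Then $\rd t>\sigma$, so only orders with margin above $\sigma$ can precede $i$, and $z_i(t)=v_i$. The utility of $i$ is therefore at least $\theta_iv_i/2$. So the sum in~\eqref{eq:K} is at most $2W$.

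For the first term of~\eqref{eq:K}, assume $\sigma>0$. The interval $[\sigma/4,\sigma/2]$ contains at most one rung, and a rung occurs at $\tau$ with density $1/(\tau\ln8)$. Suppose that $\tau$ is such a rung. Orders on higher rungs have margin at least $8\tau>\sigma$, so their total amount is below $M/2$. Thus every order with $\theta_i\ge\tau$ has
\[
z_i(\tau)\ge\min\{v_i,(M/2-V_i(\tau))^+\},
\]
and its utility is at least $(\theta_i-\tau)z_i(\tau)$. With $h=\sigma/(8\rho)$, this gives $W\ge h\,N_{M/2}(\tau)$. The rungs are independent of the arrival order, so Lemma~\ref{lem:gap} yields
\[
\E[W]\ge\frac{2h}{\sigma\ln8}\cdot\frac{M\sigma}{512}=\Omega(\sigma M/\rho).\qedhere
\]
\end{proof}

Each of the four choices of side and step has probability $1/4$, and all utilities are non-negative. Fact~\ref{fact:split} and Lemmas~\ref{lem:pool} and~\ref{lem:cross} give $\OPT\le O(\rho)\cdot\E[W]$. This completes the proof of Theorem~\ref{thm:main}.

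\section{Lower Bounds}

\subsection{Useful Facts}

Call an order \emph{large} if it is an $X$-order with amount $2$ and margin at most $1/2$. All our lower bounds use only large orders.

\begin{fact}\label{fact:large}
On a batch of large orders, every mechanism has total fill $Z\le2$ and welfare $W\le1$. If some margin is at least $1/4$, then $\OPT\ge1/(32\beta)$.
\end{fact}
\begin{proof}
The orders receive at most $y_0=1$ in total, and their limits entitle them to at least $Z/2$. Their welfare is at most what they receive. For the last claim, let an order with margin at least $1/4$ sell $s=1/(4\beta)$ to the pool, and use $c_X(s)\le\beta s^2/2$.
\end{proof}

In particular, a player with amount $2$ never oversells by posting several large orders in such a batch.

A \emph{Poisson prior} is a Poisson point process of large orders with a finite intensity measure $\Lambda$ and atomless arrival times. For a set $A$ of possible orders, let $W_A$ and $Z_A$ be the total utility and fill of the orders in $A$. Let $U(o)$ and $z(o)$ be the expected utility and fill of an order $o$ that is added to a sample from the prior. The Mecke equation~\cite[Theorem 4.1]{LP} states that
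\begin{equation}\label{eq:mecke}
\E[W_A]=\int_AU(o)\,\Lambda(do),\qquad \E[Z_A]=\int_Az(o)\,\Lambda(do).
\end{equation}

The next lemma says that posting two random orders earns noticeably more than posting one, unless there is very little to earn. The reason is that one additional order barely changes the distribution of the batch, except on rare events.

\begin{lemma}[Duplication]\label{lem:dup}
Let $\mu=\Lambda(A)\ge20$, and suppose that all margins in $A$ lie in $[\theta,\theta+\epsilon]$, where $\epsilon\le1/2$. A seller of $X$ with amount $2$ and margin $\theta$ posts two orders drawn independently from $\Lambda$ conditioned on $A$. Then its expected utility $D$ satisfies
\[
\mu D\ge\tfrac32\,\E[W_A]-4\epsilon\,\E[Z_A]-4e^{-\mu/50}.
\]
\end{lemma}
\begin{proof}
Under the prior, let $N$ be the number of orders in $A$, and let $G=\sum_{i\in A}(\theta z_i-p_i)$. Then $G\ge W_A-\epsilon Z_A$.

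Suppose that the player posts its two orders and there are $k-2$ honest orders in $A$. The batch is then distributed as the prior conditioned on $N=k$, and the $k$ orders in $A$ are exchangeable. So the player's conditional expected utility is $\frac2k\E[G\mid N=k]$. Since $\Pr[N=k-2]=\Pr[N=k]\cdot k(k-1)/\mu^2$,
\[
\mu D=\frac2\mu\,\E[(N-1)G]\ge\frac2\mu\,\E[(N-1)W_A]-\frac{2\epsilon}\mu\,\E[(N-1)Z_A].
\]
We use the Chernoff bounds $\Pr[N\le4\mu/5]\le e^{-\mu/50}$ and $\Pr[N>2\mu]\le e^{-\mu/3}$. If $N>4\mu/5$, then $N-1\ge3\mu/4$. Also $0\le W_A\le1$, and $W_A=0$ when $N=0$. Therefore
\[
\E[(N-1)W_A]\ge\tfrac{3\mu}4\big(\E[W_A]-e^{-\mu/50}\big).
\]
Since $Z_A\le2$ and $\E[N\,\mathbf 1\{N>2\mu+1\}]=\mu\Pr[N>2\mu]$, we also have
\[
\E[(N-1)Z_A]\le2\mu\,\E[Z_A]+2\mu e^{-\mu/3}.
\]
Substituting these two bounds proves the lemma.
\end{proof}

\subsection{Without Sequencing Fairness}

\begin{theorem}[Plain model]\label{thm:plain}
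No mechanism that is IC in the plain model has a finite ratio, even on batches with one order.
\end{theorem}
\begin{proof}
Let $u$ be the expected utility of a large order with margin $1/2$ that is alone in the batch. Take a batch of $k$ such orders. The owner of any one of them could be the block producer, censor the rest, and obtain $u$. So $ku\le\E[W]\le1$ for every $k$, and $u=0$.
\end{proof}

\begin{theorem}[Censorship resilience and encryption]\label{thm:exp}
Take a Poisson prior whose orders can be partitioned into $g$ sets $A$. Suppose that each set has $\Lambda(A)\ge\mu\ge20$ and margins within an interval $[\theta_A,\theta_A+\epsilon]\subseteq(0,1/2]$. Then every mechanism that is Bayesian IC in the censorship-resilient model has
\[
\E[W]\le16\epsilon+8g\,e^{-\mu/50}.
\]
In particular, suppose that the expected number of orders is $n\ge20$.
\begin{enumerate}
\item If every margin is $1/2$, then $\E[W]\le8e^{-n/50}$.
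\item If the margins are uniform on $[1/4,1/2]$, then $\E[W]=O(\log n/n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a set $A$ and a large order $o^*$ with margin $\theta_A$. The owner of any order $o\in A$ may post $o^*$ instead, because arrival times can be chosen freely. Its margin is at least $\theta_A$, so $U(o)\ge U(o^*)$. In turn, the owner of $o^*$ may use the deviation of Lemma~\ref{lem:dup}. By~\eqref{eq:mecke},
\[
\E[W_A]\ge\Lambda(A)\,U(o^*)\ge\tfrac32\,\E[W_A]-4\epsilon\,\E[Z_A]-4e^{-\mu/50}.
\]
Hence $\E[W_A]\le8\epsilon\,\E[Z_A]+8e^{-\mu/50}$. Sum over the sets and use $Z\le2$.

For the first case, take $g=1$ and $\epsilon=0$. For the second, we may assume that $n$ is large. Take $g=\lfloor n/(100\ln n)\rfloor$ intervals of equal length.
\end{proof}

In both cases, the pool step with $X$ active gives the first arriving order a utility of at least $1/(32\beta)$. So with sequencing fairness, our mechanism has expected welfare $\Omega(1)$ on these priors.

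\begin{remark}
The proof uses only deviations that imitate one or two other users. It therefore also applies to non-truthful designs, such as uniform-price batch auctions. It covers every symmetric Bayes--Nash equilibrium in which users never trade beyond their true amounts or limits.
\end{remark}

\subsection{The Weak Fair-Sequencing Model}

With sequencing fairness, only an earlier player can use the duplication attack. We apply the attack repeatedly to show that the last users with a given margin gain almost nothing. They can imitate the users who come next, so those users gain little more than the difference in margins.

\begin{theorem}\label{thm:linear}
For every $d$ there is a Poisson prior with $d$ distinct margins, $O(d\log^22d)$ orders in expectation, and $\E[\OPT]=\Omega(1)$, such that every mechanism that is Bayesian IC in the weak fair-sequencing model has $\E[W]\le2/d$.
\end{theorem}
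\begin{proof}
Let $\epsilon=1/(2d)$ and $r=\lceil C\ln2d\rceil\ge20$, where $C$ is a sufficiently large absolute constant. Put $\eta=e^{-r/50}$. Divide time into $d$ consecutive \emph{phases}, each made of $r$ consecutive \emph{slots} of equal length. Orders arrive at a constant rate, with $r$ expected orders per slot. Every order in phase $k$ has margin $k\epsilon$. The expected number of orders is $dr^2$. The last phase has margin $1/2$, so $\E[\OPT]=\Omega(1)$.

Let $W_{k,j}\le1$ be the expected total utility in slot $j$ of phase $k$. For $j\ge2$, any user in slot $j-1$ can delay and post two random orders in slot $j$ of the same phase. All margins in that slot equal the user's own. Lemma~\ref{lem:dup} and~\eqref{eq:mecke} give $W_{k,j-1}\ge\frac32W_{k,j}-4\eta$. Iterating,
\[
W_{k,r}\le\gamma:=(2/3)^{r-1}+8\eta .
\]

Let $o$ be an order in phase $k\ge2$. Any user in the last slot of phase $k-1$ can delay and post $o$, which yields $U(o)-\epsilon z(o)$. The average honest utility in that slot is $W_{k-1,r}/r$. Therefore
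\[
U(o)\le\epsilon z(o)+\gamma/r .
\]
The same bound holds in phase $1$, because the margin there is $\epsilon$ and expected fees are non-negative. Integrating over all orders gives $\E[W]\le\epsilon\,\E[Z]+dr\gamma$. The first term is at most $1/d$, and so is the second if $C$ is large enough.
\end{proof}

\subsection{Random Arrival and Verified Identities}

\begin{theorem}\label{thm:log}
Let $n=2^d-1$. There is a prior with $n$ large orders, independent and identically distributed margins, and $\E[\OPT]=\Omega(1)$, such that every Bayesian IC mechanism has $\E[W]\le2/d$. This holds even if identities and arrival times are fixed and verified.
\end{theorem}
\begin{proof}
Let $\epsilon=1/(2d)$. Each margin equals $k\epsilon$ with probability $\pi_k=2^{d-k}/n$, for $k=1,\dots,d$. Some margin equals $1/2$ with probability at least $1-1/e$, so $\E[\OPT]=\Omega(1)$.

Fix a user, and let $U_k$ and $z_k$ be its expected utility and fill when its margin is $k\epsilon$. Non-negative expected fees give $U_1\le\epsilon z_1$. A user with margin $(k-1)\epsilon$ can report $k\epsilon$, so $U_k\le U_{k-1}+\epsilon z_k$. Hence
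\[
\sum_k\pi_kU_k\le\epsilon\sum_jz_j\sum_{k\ge j}\pi_k\le2\epsilon\sum_j\pi_jz_j .
\]
Summing over the users gives $\E[W]\le2\epsilon\,\E[Z]\le2/d$.
\end{proof}

\begin{corollary}
The optimal ratios are as stated in Table~\ref{tab:results}.
\end{corollary}
\begin{proof}
The upper bounds are Theorems~\ref{thm:main} and~\ref{thm:lottery}. The first row is Theorem~\ref{thm:plain}.

Consider the priors of Theorem~\ref{thm:exp}(1) and Theorem~\ref{thm:linear}. With probability at least $1/2$, the batch has at most twice its expected size and contains a margin of $1/2$. A mechanism with ratio $R$ on such batches has $\E[W]\ge1/(64\beta R)$. The first prior gives $R=2^{\Omega(n)}$. The second gives $R=\Omega(d)$, and $R=\Omega(n/\log^2n)$ for a suitable choice of $d$. Finally, the prior of Theorem~\ref{thm:log} is invariant under permuting the margins, so it gives $R=\Omega(\log n)$ even under random arrival.
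\end{proof}

\section{Conclusion}

We have determined how much welfare an incentive-compatible AMM can guarantee to its traders under the main consensus guarantees. Without sequencing fairness, a mechanism cannot leave much surplus to a crowd of similar traders, because one of them would claim it twice. Encryption does not prevent this when the size of the crowd is uncertain. Arrival times do prevent it, since a fake order can never be earlier than its owner. With them, the optimal ratio drops from exponential to at most linear, and to logarithmic under random arrival.

Several questions remain. Can a mechanism settle exactly and achieve the optimal ratios with no dependence on price precision? What are the optimal ratios when escrow limits the total amount that a player can post? How much of the benefit survives when the consensus layer provides only approximate sequencing fairness?

\begin{thebibliography}{PMSM24}
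\bibitem[CWS25]{CWS} T-H. H. Chan, K. Wu, and E. Shi. Mechanism design for automated market makers. In \emph{AFT}, 2025. arXiv:2402.09357.
\bibitem[DGK+20]{flashboys} P. Daian, S. Goldfeder, T. Kell, Y. Li, X. Zhao, I. Bentov, L. Breidenbach, and A. Juels. Flash Boys 2.0. In \emph{IEEE S\&P}, 2020.
\bibitem[Ezr26]{Ezra} T. Ezra. Money burning mechanism design: From welfare to surplus. arXiv:2608.01693, 2026.
\bibitem[FP23]{FP} M. V. X. Ferreira and D. C. Parkes. Credible decentralized exchange design via verifiable sequencing rules. In \emph{STOC}, 2023.
\bibitem[GH03]{GH} A. V. Goldberg and J. D. Hartline. Competitiveness via consensus. In \emph{SODA}, 2003.
\bibitem[GMT26]{GMT} K. Goldner, D. Mohan, and T. Tsilivis. Knowing who, not how much: Learning-augmented mechanisms for consumer utility maximization. arXiv:2607.00175, 2026.
\bibitem[HR08]{HR} J. D. Hartline and T. Roughgarden. Optimal mechanism design and money burning. In \emph{STOC}, 2008.
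\bibitem[KZGJ20]{Kelkar} M. Kelkar, F. Zhang, S. Goldfeder, and A. Juels. Order-fairness for Byzantine consensus. In \emph{CRYPTO}, 2020.
\bibitem[LP17]{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem[LSZ26]{LSZ} Y. Li, E. Shi, and M. Zhang. A trilemma in AMM mechanism design. arXiv:2605.27602, 2026.
\bibitem[MD23]{MD} B. Mazorra and N. Della Penna. The cost of Sybils, credible commitments, and false-name proof mechanisms. arXiv:2301.12813, 2023.
\bibitem[Mou08]{Moulin} H. Moulin. The price of anarchy of serial, average and incremental cost sharing. \emph{Economic Theory}, 36, 2008.
\bibitem[Mye81]{Mye81} R. B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6, 1981.
\bibitem[Mye98]{Mye98} R. B. Myerson. Population uncertainty and Poisson games. \emph{International Journal of Game Theory}, 27, 1998.
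\bibitem[Pen26]{Peng} Z. Peng. Uniform-price mechanism design for automated market makers. arXiv:2610.23547, 2026.
\bibitem[PMSM24]{Pan} M. Pan, B. Mazorra, C. Schlegel, and A. Mamageishvili. On Sybil-proof mechanisms. arXiv:2407.14485, 2024.
\bibitem[SCW23]{SCW} E. Shi, H. Chung, and K. Wu. What can cryptography do for decentralized mechanism design? In \emph{ITCS}, 2023.
\bibitem[SZCL26]{Otter} E. Shi, M. Zhang, H. Chung, and Y. Li. Otter: A provably MEV-resilient automated market maker via surplus redistribution. arXiv:2609.03474, 2026.
\bibitem[ZLS+26]{Clinch} C. Zhang, Y. Li, E. Shi, M. Zhang, L. Xia, and Q. Han. Sybil-proofness of generalized adaptive clinching and implications for blockchain mechanism design. arXiv:2610.36629, 2026.
\bibitem[ZXS+26]{Tight} C. Zhang, L. Xia, E. Shi, M. Zhang, Q. Han, and Y. Li. Tight characterizations of AMM mechanism design under weak efficiency. arXiv:2610.36635, 2026.
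\end{thebibliography}

\appendix
\section*{Appendices}
\section{Exact-Settlement Variant}\label{sec:exact}

\subsection{Construction}

The pool step already settles exactly, so we replace only the crossing step. The mechanism of~\cite{CWS} matches opposite orders before it moves the pool. Ours first moves the pool to a random marginal fee $\tau$, and then matches orders while holding the marginal fee at $\tau$. The fees collected during matching pay for further slippage.

Let $X$ be active, and write $c=c_X$. Fix $\tau\in(0,1/2]$, put $a=S(\tau)$, and define
\[
\Psi_\infty(w)=\int_0^w\min\{c'(s),\tau\}\,ds,\qquad
\Psi_M(w)=\max\{\Psi_\infty(w),\,c((w-M)^+)\}.
\]
Both schedules are convex. Let $\lambda(w)=w-c^{-1}(\Psi_\infty(w))$. This function is zero on $[0,a]$. Beyond $a$, its derivative is $1-\tau/c'(w-\lambda(w))$, which lies in $(0,1)$ and tends to $1-\tau$. So $\lambda$ is nondecreasing and $1$-Lipschitz, and there is a unique $e_M\ge a$ with $\lambda(e_M)=M$. Moreover, $e_M\ge a+M$, and $e_M$ increases with $M$.

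The schedule $\Psi_M$ equals $\Psi_\infty$ up to $e_M$, and equals $c(w-M)$ beyond it. Consequently,
\begin{equation}\label{eq:plateau}
\Psi_M(w)=c\big(w-\min\{\lambda(w),M\}\big),\qquad
b_M(t)=\begin{cases}S(t)&\text{if }t<\tau,\\ \max\{e_M,\,M+S(t)\}&\text{if }t\ge\tau,\end{cases}
\end{equation}
where $b_M$ is the function $b$ of the queue rule for $\Psi_M$. For $\Psi_\infty$, the second case is $b_\infty(t)=\infty$. In particular, $b_M$ is nondecreasing in $M$, including $M=\infty$.

\begin{figure}[h]
\begin{mdframed}
\begin{center}{\bf The crossing step with exact settlement}\end{center}
\noindent\textbf{Parameter:} $H\ge1$.
\begin{enumerate}
\item Draw $\tau\in[\frac1{4H},\frac12]$ with density $1/(\tau\ln2H)$.
\item Serve the $X$-orders by the queue rule with schedule $\Psi_M$. Let $Z$ be the final position.
\item Fill the $Y$-orders by arrival time and without fees, up to the matched volume $\min\{\lambda(Z),M\}$.
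\end{enumerate}
\end{mdframed}
\caption{Replacement for step 3 of Figure~\ref{fig:mech}}
\label{fig:exact}
\end{figure}

\begin{theorem}[Exact settlement]\label{thm:exact}
With the step in Figure~\ref{fig:exact}, the mechanism settles exactly and is arbitrage resilient. In the weak fair-sequencing model, it is IC for every outcome of its coins. Let $\rho=d$ for a fixed arrival order and $\rho=\log_2(2n)$ under random arrival. The ratio is $O(\rho)$ on one-sided batches, and $O(\rho\log2H)$ on all batches whose margins are at least $1/H$.
\end{theorem}

\subsection{Proof}

The pool takes in $\Delta_X=Z-\min\{\lambda(Z),M\}$. By~\eqref{eq:plateau}, the total fee is $\Psi_M(Z)=c(\Delta_X)$, so settlement is exact. Fees are non-negative, which gives arbitrage resilience.

For incentive compatibility, let $z$, $p$, and $f$ describe a deviation as before. Under the queue rule, an order moves the position from $w$ to $\max\{w,\min\{w+v,b(\theta)\}\}$. This expression is nondecreasing in $b(\theta)$, and it is nondecreasing and $1$-Lipschitz in $w$.

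\myparagraph{Sellers of $Y$.}
Let $Z^*$ be the final position when the honest $X$-orders are served with $\Psi_\infty$. We apply Lemma~\ref{lem:passive} with $B=\lambda(Z^*)$.

Since $\min\{b_M,e_M\}=\min\{b_\infty,e_M\}$, induction over the orders shows that honest play has $\min\{Z,e_M\}=\min\{Z^*,e_M\}$. Its matched volume is therefore $\min\{B,M\}$. Under a deviation, induction shows that the position exceeds that of the run with $\Psi_\infty$ by at most the player's fills so far. So $Z\le Z^*+z$, and the matched volume is at most $\lambda(Z^*+z)\le B+z$.

\myparagraph{Sellers of $X$.}
Let $M$ be the amount of the honest $Y$-orders, and let $M'\ge M$ include the player's $Y$-orders. We may assume that the net sale $q=z-f$ is positive, since otherwise the deviation yields at most $0$. Let $w$ be the player's position under honest play. Under the deviation, the earlier honest orders reach a position at least $w$, because $b_{M'}\ge b_M$. Convexity and $\Psi_{M'}\le\Psi_M$ give
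\[
p\ge\Psi_{M'}(w+z)-\Psi_{M'}(w)\ge\Psi_{M'}(w+z)-\Psi_M(w).
\]
The final position is at least $w+z$, and the matched volume is at most $M+f$. Hence $\min\{\lambda(w+z),M'\}\le M+f$, and~\eqref{eq:plateau} gives $\Psi_{M'}(w+z)\ge c((w+q-M)^+)$. Also $\Psi_{M'}(w+z)\ge\Psi_\infty(w+z)\ge\Psi_\infty(w+q)$. Together these show that
\[
p\ge\Psi_M(w+q)-\Psi_M(w).
\]
The honest fill maximizes utility against this schedule, so the deviation does not help.

\myparagraph{Welfare.}
On one-sided batches $K_X=K_Y=0$, so Fact~\ref{fact:split} and Lemma~\ref{lem:pool} suffice. In general, we show that the new step satisfies $K_X\le O(\rho\log2H)\cdot\E[W]$.

By Fact~\ref{fact:position}, order $i$ starts at a position at most $a+V_i(\tau)$. Since $b_M(\tau)\ge a+M$, equation~\eqref{eq:queue} shows that an order with $\theta_i\ge\tau$ has utility at least
\begin{equation}\label{eq:posted}
(\theta_i-\tau)\min\{v_i,(M-V_i(\tau))^+\}.
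\end{equation}
Take $\sigma$ as in~\eqref{eq:K}. Suppose $\theta_i>16\sigma$. With probability $\ln2/\ln2H$ we have $\tau\in[\theta_i/4,\theta_i/2]$. Then $\tau>\sigma$, so $V_i(\tau)+v_i\le M$, and~\eqref{eq:posted} is at least $\theta_iv_i/2$. So the sum in~\eqref{eq:K} is $O(\log2H)\cdot\E[W]$.

If $\sigma>0$, then $\sigma$ is a margin, so $[\sigma/4,\sigma/2]$ lies within the range of $\tau$. With $h=\sigma/(8\rho)$, the bound~\eqref{eq:posted} gives $W\ge h\,N_{M/2}(\tau)$. Lemma~\ref{lem:gap} now yields $\E[W]=\Omega(\sigma M/(\rho\log2H))$. This bounds the first term of~\eqref{eq:K} and completes the proof.\qed

\section{A Matching Upper Bound Without Sequencing Fairness}\label{sec:lottery}

Keep each order independently with probability $1/2$. If exactly one order is kept, let it trade with the pool by the queue rule. If exactly two are kept and they have opposite types, let them exchange the smaller of their amounts without fees. Otherwise, do nothing.

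\begin{theorem}\label{thm:lottery}
This mechanism settles exactly, is arbitrage resilient, is IC in the censorship-resilient model, and has ratio $2^n$.
\end{theorem}
\begin{proof}
Exact settlement and non-negative fees are immediate. The mechanism ignores arrival times.

Suppose that there are $n_0$ honest orders. For a set $J$ of them, let $u_J\ge0$ be the player's utility when exactly $J$ and its true order are kept. Honest play yields $2^{-n_0-1}\sum_Ju_J$. Now suppose that the player posts $k\ge1$ orders. If none or several of them are kept, its utility is $0$. If exactly one is kept along with $J$, its utility is at most $u_J$: an order of the wrong type yields at most $0$, and the true order is optimal among those of the right type. So the deviation yields at most $k2^{-n_0-k}\sum_Ju_J$, and $k2^{-k}\le1/2$.

Let $u_i$ be the utility of order $i$ when it trades alone with the pool. Summing over pairs $\{i,j\}$ of opposite type,
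\[
\E[W]=2^{-n}\Big(\sum_iu_i+\sum_{\{i,j\}}(\theta_i+\theta_j)\min\{v_i,v_j\}\Big).
\]
The slippage functions are superadditive, so the first sum is at least $\Pi_X+\Pi_Y$. In the programs defining $K_X$ and $K_Y$, every fill $z_i$ is at most $\sum_j\min\{v_i,v_j\}$, where $j$ ranges over the opposite orders. So the second sum is at least $K_X+K_Y$. Fact~\ref{fact:split} completes the proof.
\end{proof}

\end{document}
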